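\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\bs}{\mathbf s}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\setlist[itemize]{leftmargin=*,itemsep=3pt,topsep=4pt}
\allowdisplaybreaks

\title[Yamabe blow-up with sharp Weyl vanishing order]{A short construction of Yamabe blow-up with sharp vanishing order of the Weyl tensor}
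\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gong, Li and Matos proved that every closed connected manifold of positive Yamabe type and dimension $n\ge25$ carries a smooth metric for which solutions of the Yamabe equation blow up at a given point while $\nabla^lW$ vanishes nowhere. Here $l$ is any integer with $l\ge6$ for $n\le29$, $l\ge4$ for $30\le n\le51$, and $l\ge2$ for $n\ge52$. We give a short proof of their full theorem.

We keep the bubbles fixed and cancel the Lagrange multipliers by choosing the metric, using the Poincar\'e--Miranda theorem. The proof needs no Hessian of a reduced functional, no linear correction of the bubble, and no estimates for derivatives in parameters. One construction covers all orders $l$, and an averaging identity reduces the algebra in all dimensions to three numerical inequalities.
\end{abstract}
\maketitle
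\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, with scalar curvature $R_g$ and Weyl tensor $W_g$. For $v>0$, the conformal metric $v^{4/(n-2)}g$ has scalar curvature $4n(n-1)$ exactly when
\begin{equation}\label{eq:yamabe}
-\Delta_gv+c(n)R_gv=n(n-2)v^{\frac{n+2}{n-2}},\qquad c(n):=\frac{n-2}{4(n-1)}.
\end{equation}
Solutions $v_N$ are said to \emph{blow up at $p$} if there are points $p_N\to p$ with $v_N(p_N)\to\infty$.

By the work of Yamabe, Trudinger, Aubin and Schoen \cite{Yamabe,Trudinger,Aubin,Schoen}, equation \eqref{eq:yamabe} is solvable whenever the conformal class contains a metric of positive scalar curvature. Compactness of the set of solutions, away from the round sphere, was studied by Schoen \cite{SchoenLCF}, Li--Zhu \cite{LiZhu}, Druet \cite{Druet}, Marques \cite{MarquesApriori} and Li--Zhang \cite{LiZhang2,LiZhang3}. Khuri--Marques--Schoen \cite{KMS} derived it from the positive mass theorem for $n\le24$. In the other direction, Berti--Malchiodi \cite{BertiMalchiodi}, building on \cite{AmbrosettiMalchiodi}, found blow-up for metrics of finite regularity. Smooth examples are due to Brendle \cite{Brendle} for $n\ge52$ and to Brendle--Marques \cite{BrendleMarques} for $25\le n\le51$. In these examples all derivatives of the Weyl tensor vanish at the blow-up point.

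\subsection{Main result and sharpness}
For $n\ge25$, set
\begin{equation}\label{eq:ranges}
(l_0,n_0):=\begin{cases}
(6,25),&25\le n\le29,\\
(4,30),&30\le n\le51,\\
(2,52),&n\ge52.
\end{cases}
\end{equation}
A manifold has \emph{positive Yamabe type} if it carries a metric of positive scalar curvature. Let $V_\sph$ be the volume of the round $n$-sphere of scalar curvature $4n(n-1)$. Our purpose is to give a simpler proof of the following result \cite[Theorem~1.1]{GLM}.

\begin{theorem}[Gong--Li--Matos]\label{thm:main}
Suppose that $M$ is a closed connected smooth manifold of positive Yamabe type and dimension $n\ge25$. For every $p\in M$ and every integer $l\ge l_0$, there are a smooth metric $\widehat g$ on $M$ and smooth positive solutions $v_N$ of \eqref{eq:yamabe} for $\widehat g$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nabla^j_{\widehat g}W_{\widehat g}(p)=0$ for $0\le j<l$, and $|\nabla^l_{\widehat g}W_{\widehat g}|>0$ at every point of $M$;
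\item the sequence $v_N$ blows up at $p$;
\item the volumes of the metrics $v_N^{4/(n-2)}\widehat g$ are less than $V_\sph$ and tend to $V_\sph$.
\end{enumerate}
\end{theorem}

Blow-up with vanishing order $l>l_0$ was first obtained by Marques \cite{MarquesBlowup}. Orders $l<l_0$ are ruled out by the estimates of \cite{LiZhang2,KMS}, as explained in \cite{MarquesBlowup,GLM}. The range of $l$ is therefore optimal.

\subsection{Proof strategy}
In \cite{Brendle,BrendleMarques,MarquesBlowup,GLM} the metric is chosen first. The center and scale of each bubble are then found as a stable critical point of a reduced functional. In \cite{GLM} this point is a saddle when $l_0=2,4$. That proof uses the full Hessian of the limiting functional, a linear correction of the bubble, and $C^1$ estimates in the center and scale. We avoid all three by choosing the bubbles first.

\par\medskip\noindent\textbf{Fixed bubbles.}
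The $N$th bubble has center $N^{-1}e_1$ and scale $2^{-N}$. After rescaling, it is the standard bubble $u$, and the metric around it is close to $\exp(\mu H)$, where $\mu$ is small and $H$ is a polynomial tensor. Our metrics have Euclidean Laplacian on radial functions, and their scalar curvature is $-\frac14\mu^2|\partial H|^2$ to leading order. Hence $u$ solves the equation up to an error $o(\mu)$, and needs no linear correction. To leading order, the $n+1$ Lagrange multipliers of the Lyapunov--Schmidt reduction are multiples of
\[
P_j(H)=\int_{\R^n}|\partial H|^2uZ_j\,dy,\qquad0\le j\le n,
\]
where $Z_0$ is the dilation mode of $u$ and $Z_1,\dots,Z_n$ are its translation modes.

\par\medskip\noindent\textbf{Choosing the metric.}
We construct tensors $H_s$, $s\in[-1,1]^{n+1}$, such that $P_j(H_s)$ has opposite signs on the faces $s_j=\pm1$. Each bubble receives its own parameter $s^N$. The multipliers of the $N$th bubble depend on all the parameters, but their leading terms depend only on $s^N$. The Poincar\'e--Miranda theorem and a diagonal argument give one metric for which they all vanish.

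\par\medskip\noindent\textbf{One sign condition.}
To construct $H_s$ we need only one tensor with $P_0<0$ whose top-degree part is independent of $x_1$. The other signs come from cubic tensors placed in separate matrix blocks. A beta integral carries the inequality $P_0<0$ from one dimension to all higher ones, so we check it only for $n=25,30,52$. Multiplying the whole perturbation by $x_1^{l-l_0}$ then produces any order $l\ge l_0$.

\par\medskip\noindent\textbf{Relation to earlier work.}
The ansatz $\exp(h)$, the class of tensors $h$, and the use of accumulating polynomial perturbations come from \cite{Brendle}. Up to a constant, $P_0$ is the Pohozaev quadratic form of \cite{KMS} restricted to this class. From \cite{GLM} we take an essential geometric idea: the top-degree term should be invariant along the line of centers, so that all bubbles can share it. The gluing and transversality arguments in Proposition~\ref{prop:background} also follow \cite{GLM}. An auxiliary cubic tensor appears there as well, where it removes a zero eigenvalue of the Hessian. Our polynomial for $n=25$ is adapted from those of \cite{BrendleMarques,GLM}.

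Cancelling a finite-dimensional obstruction by varying the geometric data is a familiar device in gluing problems; see \cite{Kapouleas,Corvino}. Infinite-dimensional forms of Miranda's theorem are also known \cite{Schafer}. For recent related results, see Gong--Kim--Wei \cite{GongKimWei} on noncompactness for higher-order $Q$-curvatures, and Li--Nguyen \cite{LiNguyen} on compactness for fully nonlinear equations under Weyl conditions.

\subsection{Notation and quoted results}
We fix $M,p,n,l$ as in Theorem~\ref{thm:main} and put $d:=l_0+2$. By \eqref{eq:ranges},
\begin{equation}\label{eq:dimension}
n\ge n_0>2d+2.
\end{equation}
Repeated indices are summed, $\jy:=(1+|y|^2)^{1/2}$, and $2^*:=2n/(n-2)$. We fix a radial function $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.

\begin{itemize}
\item \textbf{Quadratic form.} We set $Q_g(v):=\int_M(|\nabla v|_g^2+c(n)R_gv^2)\,dV_g$, and write $Q_g(v,\psi)$ for its polarization.
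\item \textbf{Bubbles.} Let $u_\varepsilon(y):=(\varepsilon/(\varepsilon^2+|y|^2))^{(n-2)/2}$ and $u:=u_1$. Then $-\Delta u=n(n-2)u^{2^*-1}$ and $\int u^{2^*}=V_\sph$. The functions
\[
Z_0:=\partial_\varepsilon u_\varepsilon|_{\varepsilon=1},\qquad Z_j:=-\partial_ju=(n-2)y_j\jy^{-n}\quad(1\le j\le n)
\]
are bounded by $Cu$ and solve
\begin{equation}\label{eq:linearized}
-\Delta Z=n(n+2)u^{\frac4{n-2}}Z.
\end{equation}
\item \textbf{Admissible tensors.} A smooth symmetric matrix field $h(y)$ is \emph{admissible} if $h_{ii}=0$, $\partial_ih_{ij}=0$ and $y_ih_{ij}=0$. We write $|\partial h|^2:=\sum_{i,j,k}(\partial_kh_{ij})^2$.
\end{itemize}

Beyond textbook facts, the proof uses only the following four results.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*,itemsep=3pt]
\item\label{R:scalar} If $h$ is symmetric, trace-free and divergence-free, and $|h|\le1$, then pointwise
\[
\bigl|R_{\exp(h)}+\tfrac14|\partial h|^2\bigr|\le C(n)\bigl(|h|^2|\partial^2h|+|h||\partial h|^2\bigr).
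\]
See \cite[Proposition~26]{Brendle}.
\item\label{R:kernel} Every weak solution $Z\in L^{2^*}(\R^n)$ of \eqref{eq:linearized} with $\nabla Z\in L^2$ is a linear combination of $Z_0,\dots,Z_n$ \cite{Rey,BianchiEgnell}.
\item\label{R:regularity} On a closed connected manifold, a nonnegative weak $H^1$ solution of \eqref{eq:yamabe} is either zero, or smooth and positive. This is \cite[Theorem~3]{Trudinger} together with the strong maximum principle.
\item\label{R:miranda} (Poincar\'e--Miranda.) A continuous map $F:[-1,1]^k\to\R^k$ has a zero if, for each $j$, $\pm F_j(s)>0$ whenever $s_j=\pm1$ \cite{Miranda,Kulpa}.
\end{enumerate}

Section~\ref{sec:tensors} constructs the tensors $H_s$, Section~\ref{sec:metrics} the metrics, and Section~\ref{sec:reduction} the solutions. Appendix~\ref{sec:coefficients} contains the three numerical inequalities.

\section{Polynomial tensors with prescribed signs}\label{sec:tensors}
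For a polynomial tensor $H$ of degree at most $d$, define
\[
\II(H,\varepsilon):=\int_{\R^n}|\partial H|^2u_\varepsilon^2\,dy,\qquad
P_j(H):=\int_{\R^n}|\partial H|^2uZ_j\,dy\quad(0\le j\le n).
\]
These integrals converge by \eqref{eq:dimension}. Differentiation and a change of variables give
\begin{equation}\label{eq:scaling}
\partial_\varepsilon\II(H,1)=2P_0(H),\qquad
\II(H(\varepsilon_0\,\cdot),\varepsilon)=\II(H,\varepsilon_0\varepsilon).
\end{equation}

\subsection{A quadratic tensor}
Consider the rotation fields $\alpha:=y_2e_3-y_3e_2$ and $\beta:=y_4e_5-y_5e_4$, and set
\[
\Phi_{ij}:=\alpha_i\beta_j+\alpha_j\beta_i.
\]
Up to symmetry, the nonzero entries of $\Phi$ are
\begin{equation}\label{eq:entries}
\Phi_{24}=y_3y_5,\quad\Phi_{25}=-y_3y_4,\quad\Phi_{34}=-y_2y_5,\quad\Phi_{35}=y_2y_4.
\end{equation}
In particular, $\Delta\Phi=0$ and $|\partial\Phi|^2=4(y_2^2+\dots+y_5^2)$.

\begin{lemma}[Multiples of $\Phi$]\label{lem:multiples}
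If $f$ is smooth and $\alpha\cdot\nabla f=\beta\cdot\nabla f=0$, then $f\Phi$ is admissible and
\begin{equation}\label{eq:gradient}
|\partial(f\Phi)|^2=|\Phi|^2|\nabla f|^2+\tfrac12\dv\bigl(f^2\nabla|\Phi|^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The vectors $\alpha,\beta,y$ are mutually orthogonal, so $\Phi_{ii}=0$ and $y_i\Phi_{ij}=0$. We have $\partial_i\Phi_{ij}=0$ by \eqref{eq:entries}, and $\Phi_{ij}\partial_if=0$ by hypothesis. Identity \eqref{eq:gradient} follows from the product rule and $|\partial\Phi|^2=\frac12\Delta|\Phi|^2$.
\end{proof}

\subsection{The dilation integral}
Put
\[
T:=y_1^2,\qquad S:=y_2^2+\dots+y_{n_0}^2,\qquad H_*:=S^{l_0/2}\Phi.
\]
Note that the sum defining $S$ stops at $n_0$. The tensor $H_*$ is homogeneous of degree $d$ and independent of $y_1$. Lemma~\ref{lem:multiples} applies to every polynomial in $S$ and $T$.

Let $\MM$ denote the average over $\R^n$ with weight $|\Phi|^2e^{-|y|^2}$. Since $|\Phi|^2$ is a homogeneous quartic in $(y_2,\dots,y_{n_0})$, polar coordinates in these variables give
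\begin{equation}\label{eq:moments}
\MM(S^iT^j)=(a)_i(\tfrac12)_j,\qquad a:=\frac{n_0+3}2,
\end{equation}
where $(a)_i:=\Gamma(a+i)/\Gamma(a)$. For polynomials in $S,T$ define
\begin{equation}\label{eq:bracket}
[f,\tilde f]:=\MM\bigl(f\tilde f+\tfrac14\nabla f\cdot\nabla\tilde f\bigr)
=\MM\bigl(f\tilde f+S\,\partial_Sf\,\partial_S\tilde f+T\,\partial_Tf\,\partial_T\tilde f\bigr).
\end{equation}
If $f=\sum_{i=0}^{l_0/2}f_i$, with $f_i$ homogeneous of degree $i$ in $(S,T)$, we set
\begin{equation}\label{eq:Pi}
q_m:=\sum_{i+j=m}[f_i,f_j],\qquad
\Pi_b(\xi):=\sum_{m=0}^{l_0}(m+2)\Gamma(b-m)q_m\xi^m\quad(b>l_0).
\end{equation}
The numbers $q_m$ depend on $f$ and $n_0$, but not on $n$.

\begin{proposition}[A negative dilation integral]\label{prop:negative}
There is a polynomial $f$ in $S,T$, equal to $S^{l_0/2}$ plus terms of lower degree, such that $P_0(f\Phi)<0$.
\end{proposition}
\begin{proof}
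Let $b:=(n-6)/2$ and $b_0:=(n_0-6)/2$, so that $b\ge b_0>l_0$. Lemma~\ref{lem:three} exhibits a polynomial $f$ with $\Pi_{b_0}(1)<0$ whose top-degree part is a positive multiple of $S^{l_0/2}$.

For $\theta>0$, integrate \eqref{eq:gradient} against $e^{-\theta|y|^2}$ and use $y\cdot\nabla|\Phi|^2=4|\Phi|^2$. Rescaling each homogeneous term, we obtain
\begin{align*}
\int|\partial(f\Phi)|^2e^{-\theta|y|^2}dy
&=\int|\Phi|^2\bigl(|\nabla f|^2+4\theta f^2\bigr)e^{-\theta|y|^2}dy\\
&=C_1\sum_{m=0}^{l_0}q_m\theta^{-\frac{n+2}2-m}
\end{align*}
with $C_1>0$. Since
\[
u_\varepsilon^2=\frac{\varepsilon^{n-2}}{\Gamma(n-2)}\int_0^\infty\theta^{n-3}e^{-\theta\varepsilon^2}e^{-\theta|y|^2}\,d\theta,
\]
there is $C_2>0$ such that
\begin{gather*}
\II(f\Phi,\varepsilon)=C_2\sum_{m=0}^{l_0}\Gamma(b-m)q_m\varepsilon^{2m+4},\\
\partial_\varepsilon\II(f\Phi,\varepsilon)=2C_2\varepsilon^3\Pi_b(\varepsilon^2).
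\end{gather*}

We claim that $\Pi_b(\varepsilon_0^2)<0$ for some $\varepsilon_0>0$. If $b=b_0$, take $\varepsilon_0=1$. If $b>b_0$, apply Euler's formula
\[
\int_0^1\theta^{b_0-m-1}(1-\theta)^{b-b_0-1}d\theta=\frac{\Gamma(b_0-m)\Gamma(b-b_0)}{\Gamma(b-m)}
\]
to each term of $\Pi_b$. It gives
\[
\int_0^1\Pi_b(1/\theta)\,\theta^{b_0-1}(1-\theta)^{b-b_0-1}d\theta=\Gamma(b-b_0)\,\Pi_{b_0}(1)<0,
\]
which proves the claim. By \eqref{eq:scaling}, $P_0$ is negative on the tensor $(f\Phi)(\varepsilon_0y)$. A constant multiple of this tensor has the required form.
\end{proof}

\subsection{A cube of tensors}
Let $K:=[-1,1]^{n+1}$, with points $s=(s_0,\dots,s_n)$.

\begin{proposition}[Opposite signs on opposite faces]\label{prop:cube}
There are admissible polynomial tensors $H_s$, with coefficients continuous in $s\in K$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the first row of $H_s$ is zero, and $\deg(H_s-H_*)\le d-1$;
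\item $\inf_{s\in K}\II(H_s,1)>0$;
\item for $0\le j\le n$, one has $\pm P_j(H_s)>0$ whenever $s_j=\pm1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Phi'$ and $\Phi''$ be the copies of $\Phi$ obtained by replacing the indices $2,\dots,5$ with $6,\dots,9$ and with $10,\dots,13$, respectively. Set
\begin{gather*}
\ell'':=\sum_{j=6}^9s_jy_j,\qquad\ell':=\sum_{j=1}^ns_jy_j-\ell'',\\
G_s:=(1+\ell')\Phi'+(1+\ell'')\Phi''.
\end{gather*}
The function $\ell'$ does not involve the variables of $\Phi'$, and $\ell''$ does not involve those of $\Phi''$. Hence $G_s$ is admissible by Lemma~\ref{lem:multiples}, and
\begin{equation}\label{eq:G}
|\partial G_s|^2=\bigl(|\partial\Phi'|^2+|\partial\Phi''|^2\bigr)
+2\bigl(\ell'|\partial\Phi'|^2+\ell''|\partial\Phi''|^2\bigr)+A_s,
\end{equation}
where $A_s:=|\partial(\ell'\Phi')|^2+|\partial(\ell''\Phi'')|^2\ge0$ is a homogeneous quartic.

For $j\ge1$, the function $uZ_j$ is $y_j$ times a positive radial function. Only the odd part of \eqref{eq:G} contributes to $P_j$. As $|\partial\Phi'|^2$ and $|\partial\Phi''|^2$ are even in each variable,
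\[
P_j(G_s)=c_js_j\quad(1\le j\le n),\qquad\text{with constants }c_j>0.
\]
Only the even part of \eqref{eq:G} contributes to $\II$. Thus $\II(G_s,\varepsilon)=\gamma\varepsilon^4+\gamma_s\varepsilon^6$, where $\gamma>0$ is independent of $s$ and $\gamma_s\ge0$ is bounded. By \eqref{eq:scaling}, $P_0(G_s)=2\gamma+3\gamma_s$ lies between two positive constants.

Take $f$ from Proposition~\ref{prop:negative}. We can choose $0<\sigma_-<\sigma_+$ such that
\[
\sigma_-^2P_0(G_s)<-P_0(f\Phi)<\sigma_+^2P_0(G_s)\qquad\text{for all }s\in K.
\]
Let $\sigma$ be the affine function with $\sigma(\pm1)=\sigma_\pm$, and define
\[
H_s:=f\Phi+\sigma(s_0)G_s.
\]
Property (a) holds because $\deg G_s\le3\le d-1$. The two summands occupy disjoint matrix entries, so
\[
|\partial H_s|^2=|\partial(f\Phi)|^2+\sigma(s_0)^2|\partial G_s|^2.
\]
This gives (b), and (c) for $j=0$. Since $|\partial(f\Phi)|^2$ is even, it also gives $P_j(H_s)=c_j\sigma(s_0)^2s_j$ for $j\ge1$, which completes (c).
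\end{proof}

\section{Metrics with prescribed Weyl derivatives}\label{sec:metrics}
We construct a compact family of metrics on $M$, each satisfying part (i) of Theorem~\ref{thm:main}. The metric $\widehat g$ will be selected from this family in Section~\ref{sec:reduction}.

\subsection{The background metric}
It is enough to work with components of the Weyl tensor that have four distinct indices.

\begin{lemma}[Variation of a Weyl derivative]\label{lem:jet}
Let $g,g'$ be smooth metrics near $0\in\R^n$, with $g_{ij}(0)=\delta_{ij}$ and $\kappa:=g'-g=O(|x|^{l+2})$. Their Weyl tensors have the same covariant derivatives of order less than $l$ at $0$. If $i,j,k,m$ are distinct and $\nu$ is a list of $l$ indices, then at $0$
\begin{multline}\label{eq:jet}
(\nabla^l_\nu W_{g'}-\nabla^l_\nu W_g)_{ijkm}\\
=\tfrac12\partial^l_\nu\bigl(\partial_{jk}\kappa_{im}+\partial_{im}\kappa_{jk}-\partial_{jm}\kappa_{ik}-\partial_{ik}\kappa_{jm}\bigr).
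\end{multline}
\end{lemma}
\begin{proof}
With a suitable sign convention, $\Rm_{ijkm}$ equals
\[
\tfrac12(\partial_{jk}g_{im}+\partial_{im}g_{jk}-\partial_{jm}g_{ik}-\partial_{ik}g_{jm})
\]
plus a function of $g$ and $\partial g$. Hence $\nabla^r\Rm$ is the $r$th coordinate derivative of this expression plus a function of the $(r+1)$-jet of $g$. The $(l+1)$-jets of $g$ and $g'$ agree at $0$. This proves the first claim, and \eqref{eq:jet} with $\Rm$ in place of $W$. Finally, each term of $(\nabla^l_\nu\Rm-\nabla^l_\nu W)_{ijkm}$ contains a metric coefficient carrying two of the indices $i,j,k,m$, and so vanishes at $0$.
\end{proof}

\begin{proposition}[Background metric]\label{prop:background}
There are a smooth metric $g_0$ on $M$ and coordinates $x$ centered at $p$ such that $Q_{g_0}$ is coercive on $H^1(M)$, the metric $g_0$ satisfies part \textup{(i)} of Theorem~\ref{thm:main}, and
\[
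g_0=\exp(h_*)\quad\text{near }p,\qquad h_*(x):=x_1^{l-l_0}H_*(x).
\]
\end{proposition}
\begin{proof}
\textbf{Insertion.} Let $g$ have positive scalar curvature, so that $Q_g$ is coercive. In normal coordinates at $p$, set
\[
\tilde g:=g+\eta(x/r)\bigl(\exp(h_*)-g\bigr).
\]
Since $\exp(h_*)-g=O(|x|^2)$, we have $|\tilde g-g|\le Cr^2$ and $\|\tilde g\|_{C^2}\le C$, uniformly for small $r$. The H\"older and Sobolev inequalities give
\[
|Q_{\tilde g}(v)-Q_g(v)|\le Cr^2\|\nabla v\|_{L^2}^2+C\int_{B_{2r}}v^2\le Cr^2\|v\|_{H^1}^2.
\]
Fix $r$ so small that $Q_{\tilde g}$ is coercive.

\par\smallskip\noindent\textbf{The order at $p$.}
The tensor $h_*$ is homogeneous of degree $l+2$, and
\[
\exp(h_*)-\delta=h_*+O(|x|^{l+3}),\qquad
\partial_1^{l-l_0}\partial_6^{l_0}h_*=(l-l_0)!\,l_0!\,\Phi.
\]
Compare $\tilde g$ with the Euclidean metric $\delta$ by Lemma~\ref{lem:jet}. We find that $\nabla^jW_{\tilde g}(p)=0$ for $j<l$ and, using \eqref{eq:entries},
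\[
(\nabla_1^{l-l_0}\nabla_6^{l_0}W_{\tilde g})_{2345}(p)=-2\,(l-l_0)!\,l_0!\ne0.
\]

\par\smallskip\noindent\textbf{Removing the zeros.}
The zero set $\Sigma$ of $\nabla^lW_{\tilde g}$ is compact and does not contain $p$. If it is empty, take $g_0=\tilde g$. Otherwise, for each $\xi\in\Sigma$, take $\tilde g$-normal coordinates at $\xi$. For $3\le j<m\le n$, choose a symmetric tensor $\kappa^{jm}$ on $M$ which vanishes near $p$ and equals
\[
x_1^{l+1}x_2\,(dx_j\otimes dx_m+dx_m\otimes dx_j)
\]
near $\xi$. By \eqref{eq:jet}, adding $\sum\tau_{jm}\kappa^{jm}$ to $\tilde g$ changes $(\nabla_1^lW)_{1j2m}(\xi)$ by $-\frac12(l+1)!\,\tau_{jm}$. These $\binom{n-2}2$ components therefore have surjective differential in $\tau$, at $\tau=0$, at every point of a compact neighborhood $V_\xi$ of $\xi$.

Cover $\Sigma$ by the interiors of finitely many $V_\xi$. List all the corresponding tensors as $\kappa_1,\dots,\kappa_L$, and put $\tilde g_\tau:=\tilde g+\sum\tau_i\kappa_i$. For $\tau$ in a small ball of $\R^L$, the form $Q_{\tilde g_\tau}$ is coercive, all zeros of $\nabla^lW_{\tilde g_\tau}$ lie in these interiors, and the differentials above remain surjective. The pairs $(\tau,x)$ with $\nabla^lW_{\tilde g_\tau}(x)=0$ thus lie in finitely many submanifolds of dimension $L+n-\binom{n-2}2<L$. Their projections to $\R^L$ have measure zero. Choose $\tau$ in the ball outside these projections, and set $g_0:=\tilde g_\tau$.
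\end{proof}

\subsection{The family of metrics}
In the coordinates at $p$, set
\[
x_N:=N^{-1}e_1,\qquad\rho_N:=N^{-3},\qquad\lambda_N:=2^{-N}.
\]
If $N_0$ is large, the closed balls $\overline B_{2\rho_N}(x_N)$, $N\ge N_0$, are disjoint, avoid $0$, and lie in a fixed ball about $0$ on which $g_0=\exp(h_*)$. Let $\KK$ be the set of sequences $\bs=(s^N)_{N\ge N_0}$ in $K$. With the topology of termwise convergence, $\KK$ is compact and metrizable. For $\bs\in\KK$ define
\begin{equation}\label{eq:family}
h_\bs(x):=h_*(x)+x_1^{l-l_0}\sum_{N\ge N_0}\eta\Bigl(\frac{x-x_N}{\rho_N}\Bigr)\lambda_N^d\,(H_{s^N}-H_*)\Bigl(\frac{x-x_N}{\lambda_N}\Bigr).
\end{equation}
Let $g_\bs:=\exp(h_\bs)$ on the fixed ball, and $g_\bs:=g_0$ elsewhere.

\begin{lemma}[Uniform properties of the family]\label{lem:family}
If $N_0$ is large enough, each $g_\bs$ is a smooth metric satisfying part \textup{(i)} of Theorem~\ref{thm:main}. The map $\bs\mapsto g_\bs$ is continuous from $\KK$ to $C^2$. There is a constant $C$, independent of $\bs$, such that for $g=g_\bs$
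\begin{equation}\label{eq:sobolev}
\|\nabla v\|_{L^2(M,g)}^2+\|v\|_{L^{2^*}(M,g)}^2\le CQ_g(v),\qquad v\in H^1(M).
\end{equation}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:cube}(a), the polynomial $\lambda_N^d(H_s-H_*)(\lambda_N^{-1}\,\cdot)$ has coefficients $O(\lambda_N)$. The $N$th term of the series therefore has $C^k$ norm at most $C_k2^{-N}N^{3k}$. So the series converges in every $C^k$, uniformly in $\bs$, which gives smoothness and continuity.

Each term vanishes near $0$, so $g_\bs$ and $g_0$ have the same Taylor series at $p$. Moreover, $\sup_\bs\|g_\bs-g_0\|_{C^{l+2}}\to0$ as $N_0\to\infty$. For large $N_0$, the nonvanishing of $\nabla^lW$ and the coercivity of $Q$ thus persist uniformly in $\bs$. The Sobolev inequality now gives \eqref{eq:sobolev}.
\end{proof}

We fix such an $N_0$ from now on.

\section{Finite-dimensional reduction at fixed bubbles}\label{sec:reduction}
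In this section $N$ is large and $\bs\in\KK$ is arbitrary. Constants are independent of $N$ and $\bs$, and all $o(\cdot)$ terms are uniform in $\bs$ as $N\to\infty$. We abbreviate
\[
\lambda:=\lambda_N,\qquad\Lambda:=\rho_N/\lambda_N,\qquad\mu:=N^{l_0-l}\lambda_N^d,\qquad H:=H_{s^N}.
\]
We work with the metric $g:=\lambda^{-2}g_\bs$ and the coordinates $y:=(x-x_N)/\lambda$. Inequality \eqref{eq:sobolev} is invariant under constant rescalings of the metric, so it holds for $g$. We give $H^1(M)$ the norm $\|v\|:=Q_g(v)^{1/2}$, with dual norm $\|\cdot\|_*$. By \eqref{eq:sobolev}, a function $F$, viewed as a functional, satisfies $\|F\|_*\le C\|F\|_{L^{2n/(n+2)}}$.

\subsection{Error estimates}
Since $H_*(x_N+\lambda y)=\lambda^dH_*(y)$, formula \eqref{eq:family} gives
\[
g=\exp(h),\qquad h(y)=\mu\,(1+N\lambda y_1)^{l-l_0}H(y)\qquad\text{on }B_\Lambda.
\]
The tensor $h$ is admissible, because the first row of $H$ is zero. In particular $\det g=1$ and $g^{ik}y_k=y_i$, so on $B_\Lambda$
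\begin{equation}\label{eq:radial}
dV_g=dy,\qquad g^{ik}\partial_k\phi=\partial_i\phi\quad\text{for radial }\phi.
\end{equation}
We have $N\lambda\Lambda=N^{-2}$ and $\mu\Lambda^d\le N^{-3d}$. Hence, uniformly on $B_\Lambda$,
\begin{equation}\label{eq:h}
\mu\jy^d=o(1),\qquad|\partial^k(h-\mu H)|=o(\mu)\jy^{d-k}\quad(k=0,1,2).
\end{equation}
It follows from \ref{R:scalar} that
\begin{equation}\label{eq:curvature}
R_g=-\tfrac14\mu^2|\partial H|^2+o(\mu^2)\jy^{2d-2},\qquad|R_g|=o(\mu)\jy^{d-2}.
\end{equation}
Finally, \eqref{eq:dimension} and the exponential decay of $\lambda_N$ give
\begin{equation}\label{eq:integrable}
\Lambda^{-\frac{n-2}2}=o(\mu),\qquad\jy^{d+1-n}\in L^2(\R^n),\qquad\jy^{d-n}\in L^{\frac{2n}{n+2}}(\R^n).
\end{equation}

Set $U:=\eta(2y/\Lambda)u$ and $Y_j:=\eta(2y/\Lambda)Z_j$, extended by zero to $M$. With $v_+:=\max(v,0)$, define
\begin{align*}
J(v)&:=\frac12Q_g(v)-\frac{(n-2)^2}2\int_Mv_+^{2^*}\,dV_g,\\
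\BB(z,\psi)&:=Q_g(z,\psi)-n(n+2)\int U^{\frac4{n-2}}z\psi\,dy.
\end{align*}
Thus $\BB$ is the second variation of $J$ at $U$.

\begin{lemma}[The cut-off bubble]\label{lem:errors}
For $0\le j\le n$,
\begin{gather}
\|J'(U)\|_*=o(\mu),\qquad\|\BB(Y_j,\cdot)\|_*\le C\mu,\qquad\|Y_j\|\le C,\label{eq:errors}\\
J'(U)Y_j=-\tfrac14c(n)\mu^2\bigl(P_j(H)+o(1)\bigr),\label{eq:multiplier}\\
J(U)=(n-2)V_\sph-\tfrac18c(n)\mu^2\bigl(\II(H,1)+o(1)\bigr).\label{eq:energy}
\end{gather}
\end{lemma}
\begin{proof}
The Euclidean cutoff errors
\[
E:=-\Delta U-n(n-2)U^{\frac{n+2}{n-2}},\qquad E_j:=-\Delta Y_j-n(n+2)U^{\frac4{n-2}}Y_j
\]
are supported in $\{\Lambda/2\le|y|\le\Lambda\}$ and bounded by $C\Lambda^{-n}$. Their $L^{2n/(n+2)}$ norms are therefore $O(\Lambda^{-(n-2)/2})=o(\mu)$. By \eqref{eq:radial},
\begin{align}
J'(U)\psi&=\int\bigl(E+c(n)R_gU\bigr)\psi\,dy,\label{eq:first-variation}\\
\BB(Y_j,\psi)&=\int(g^{ik}-\delta_{ik})\partial_iY_j\partial_k\psi\,dy+\int\bigl(E_j+c(n)R_gY_j\bigr)\psi\,dy.\notag
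\end{align}
By \eqref{eq:h} and \eqref{eq:curvature},
\[
|R_g|(U+|Y_j|)=o(\mu)\jy^{d-n},\qquad|g^{-1}-\delta|\,|\nabla Y_j|\le C\mu\jy^{d+1-n}.
\]
Together with \eqref{eq:integrable} and \eqref{eq:sobolev}, this proves the first two bounds in \eqref{eq:errors}. The third follows from $\|Y_j\|^2\le\BB(Y_j,Y_j)+C\le C\mu\|Y_j\|+C$.

Next take $\psi=Y_j$ in \eqref{eq:first-variation}. The term with $E$ is $O(\Lambda^{2-n})=o(\mu^2)$. Insert the expansion \eqref{eq:curvature} in the other term. Since $\jy^{2d-2}u^2=\jy^{2(d+1-n)}$ is integrable, we obtain \eqref{eq:multiplier}. Likewise, \eqref{eq:radial} gives
\[
J(U)=\frac12\int\bigl(|\nabla U|^2-(n-2)^2U^{2^*}\bigr)dy+\frac{c(n)}2\int R_gU^2\,dy.
\]
The first term is $(n-2)V_\sph+O(\Lambda^{2-n})$, and \eqref{eq:curvature} yields \eqref{eq:energy}.
\end{proof}

\subsection{The projected inverse}
Let
\[
X:=\Bigl\{z\in H^1(M):\int U^{\frac4{n-2}}Y_jz\,dy=0\text{ for }0\le j\le n\Bigr\}.
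\]
The functions $U,Y_j$ and the space $X$ do not depend on $\bs$. By parity, the $Y_j$ are mutually orthogonal for the weight $U^{4/(n-2)}$, and their weighted norms have positive limits. Hence every $\psi\in H^1(M)$ splits as
\begin{equation}\label{eq:splitting}
\psi=\psi_X+\sum_{j=0}^nt_jY_j,\qquad\psi_X\in X,\qquad\|\psi_X\|+\sum_j|t_j|\le C\|\psi\|.
\end{equation}

\begin{lemma}[Uniform invertibility]\label{lem:inverse}
For large $N$, the operator $\LL:X\to X^*$ given by $\LL z:=\BB(z,\cdot)$ is invertible, and $\|\LL^{-1}\|\le C$.
\end{lemma}
\begin{proof}
We use the standard compactness argument. Since $\BB$ is bounded and symmetric, it suffices to prove $\|z\|\le C\|\LL z\|_{X^*}$. If this fails, then along a sequence $N\to\infty$, with suitable $\bs$, there are $z_N\in X$ with $\|z_N\|=1$ and $\|\LL z_N\|_{X^*}\to0$. By \eqref{eq:splitting} and \eqref{eq:errors}, $\|\BB(z_N,\cdot)\|_*\to0$.

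By \eqref{eq:sobolev}, a subsequence of $z_N|_{B_\Lambda}$ converges weakly in $H^1_{\mathrm{loc}}(\R^n)$ and strongly in $L^2_{\mathrm{loc}}(\R^n)$ to some $Z\in L^{2^*}$ with $\nabla Z\in L^2$. As $g\to\delta$ in $C^2_{\mathrm{loc}}$, the limit $Z$ solves \eqref{eq:linearized}. We have $U^{4/(n-2)}\le u^{4/(n-2)}\in L^{n/2}(\R^n)$, and $z_N,Y_j$ are bounded in $L^{2^*}$. By H\"older's inequality, the integrals of $U^{4/(n-2)}Y_jz_N$ and $U^{4/(n-2)}z_N^2$ have uniformly small tails. We may therefore pass to the limit in the constraints and in $\BB(z_N,z_N)\to0$:
\[
\int u^{\frac4{n-2}}Z_jZ\,dy=0\quad(0\le j\le n),\qquad n(n+2)\int u^{\frac4{n-2}}Z^2\,dy=1.
\]
This contradicts \ref{R:kernel}.
\end{proof}

\subsection{The projected solution and its multipliers}
The correction to $U$ is so small that it affects neither \eqref{eq:multiplier} nor \eqref{eq:energy}.

\begin{proposition}[Projected solution]\label{prop:projected}
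For all large $N$ there is a continuous map $\bs\mapsto z=z_{N,\bs}$ from $\KK$ to $X$ such that $\|z\|=o(\mu)$ and $J'(U+z)$ vanishes on $X$. The normalized multipliers
\[
D_{N,j}(\bs):=-\frac4{c(n)\mu^2}\,J'(U+z)Y_j,\qquad0\le j\le n,
\]
are continuous on $\KK$, and
\begin{align}
D_{N,j}(\bs)&=P_j(H_{s^N})+o(1),\label{eq:D}\\
J(U+z)&=(n-2)V_\sph-\tfrac18c(n)\mu^2\bigl(\II(H_{s^N},1)+o(1)\bigr).\label{eq:final-energy}
\end{align}
\end{proposition}
\begin{proof}
\textbf{Existence.} We have
\begin{equation}\label{eq:expansion}
J'(U+z)\psi=J'(U)\psi+\BB(z,\psi)-\int_M\NN(z)\psi\,dV_g,
\end{equation}
where
\[
\NN(z):=n(n-2)\Bigl((U+z)_+^{\frac{n+2}{n-2}}-U^{\frac{n+2}{n-2}}-\tfrac{n+2}{n-2}U^{\frac4{n-2}}z\Bigr).
\]
The function $t_+^{4/(n-2)}$ is H\"older continuous with exponent $4/(n-2)<1$. Thus
\begin{equation}\label{eq:lipschitz}
|\NN(z)-\NN(z')|\le C(|z|+|z'|)^{\frac4{n-2}}|z-z'|,
\end{equation}
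and so $\|\NN(z)-\NN(z')\|_*\le C(\|z\|+\|z'\|)^{4/(n-2)}\|z-z'\|$. By Lemma~\ref{lem:inverse} and \eqref{eq:errors}, there is a fixed $r_0>0$ such that, for large $N$,
\[
\Psi(z):=\LL^{-1}\bigl(\NN(z)-J'(U)\bigr)=z-\LL^{-1}J'(U+z)
\]
maps the ball $\{z\in X:\|z\|\le r_0\}$ to itself with Lipschitz constant at most $1/2$. Here functionals are restricted to $X$. Let $z$ be the fixed point. For every $z'$ in the ball,
\begin{equation}\label{eq:stability}
\|z'-z\|\le2\|z'-\Psi(z')\|\le C\|J'(U+z')\|_{X^*}.
\end{equation}
Taking $z'=0$ gives $\|z\|=o(\mu)$. In particular, $\|z\|\le r_0/2$ for large $N$.

\par\smallskip\noindent\textbf{Continuity.}
Fix $N$ and let $\bs'\to\bs$, so that $g_{\bs'}\to g_\bs$ in $C^2$. The ratio of the corresponding norms tends to $1$ uniformly, and $J'_{\bs'}\to J'_\bs$ uniformly on bounded subsets of $H^1(M)$. Hence $z_{N,\bs'}$ eventually lies in the ball of radius $r_0$ for $\bs$, and $\|J'_\bs(U+z_{N,\bs'})\|_{X^*}\to0$. By \eqref{eq:stability}, $z_{N,\bs'}\to z_{N,\bs}$. Continuity of $D_{N,j}$ follows.

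\par\smallskip\noindent\textbf{Expansions.}
We have the pointwise bound
\[
|\NN(z)Y_j|\le CU|\NN(z)|\le CU^{\frac4{n-2}}z^2.
\]
The last inequality follows from Taylor's formula where $|z|<U/2$, and from \eqref{eq:lipschitz} with $z'=0$ where $|z|\ge U/2$. Therefore \eqref{eq:expansion} and \eqref{eq:errors} give
\[
|J'(U+z)Y_j-J'(U)Y_j|\le C\mu\|z\|+C\|z\|^2=o(\mu^2).
\]
Also, \eqref{eq:expansion} gives $\|J'(U+tz)\|_*\le\|J'(U)\|_*+C\|z\|=o(\mu)$ for $0\le t\le1$. Thus $J(U+z)-J(U)=o(\mu^2)$. Now \eqref{eq:D} and \eqref{eq:final-energy} follow from \eqref{eq:multiplier} and \eqref{eq:energy}.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Selecting the metric.} By Proposition~\ref{prop:cube}(c) and compactness, $\pm P_j(H_s)$ has a positive lower bound on the face $s_j=\pm1$ of $K$. Since \eqref{eq:D} is uniform in $\bs$, there is $N_1\ge N_0$ such that, for $N\ge N_1$, $0\le j\le n$ and $\bs\in\KK$,
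\[
\pm D_{N,j}(\bs)>0\qquad\text{whenever }s^N_j=\pm1.
\]
Given $k\ge N_1$, set $s^N=0$ for $N\notin[N_1,k]$ and apply \ref{R:miranda} in the variables $s^{N_1},\dots,s^k$. This gives $\bs_k\in\KK$ with $D_{N,j}(\bs_k)=0$ for $N_1\le N\le k$ and all $j$. A subsequence of $\bs_k$ converges to some $\widehat\bs\in\KK$. By continuity,
\[
D_{N,j}(\widehat\bs)=0\qquad\text{for all }N\ge N_1\text{ and }0\le j\le n.
\]
Set $\widehat g:=g_{\widehat\bs}$. This metric is smooth and satisfies (i), by Lemma~\ref{lem:family}.

\par\smallskip\noindent\textbf{The solutions.}
For $N\ge N_1$, let $w_N:=U+z_{N,\widehat\bs}$. The functional $J'(w_N)$ vanishes on $X$ and on each $Y_j$, so it is zero by \eqref{eq:splitting}. Testing with $\min(w_N,0)$ gives $Q_g(\min(w_N,0))=0$, and hence $w_N\ge0$. Moreover,
\begin{equation}\label{eq:profile}
\|w_N-u\|_{L^{2^*}(\{|y|<1\})}\le C\|z_{N,\widehat\bs}\|\longrightarrow0.
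\end{equation}
By \ref{R:regularity}, for large $N$ the function $w_N$ is a smooth positive solution of \eqref{eq:yamabe} for $\lambda_N^{-2}\widehat g$. Thus $v_N:=\lambda_N^{-(n-2)/2}w_N$ is a smooth positive solution for $\widehat g$.

\par\smallskip\noindent\textbf{Blow-up.}
By \eqref{eq:profile}, there are $c>0$ and points $p_N\in B_{\lambda_N}(x_N)$ with $v_N(p_N)\ge c\lambda_N^{-(n-2)/2}$. Since $p_N\to p$, this proves (ii).

\par\smallskip\noindent\textbf{Volumes.}
The identity $J'(w_N)w_N=0$ gives
\[
J(w_N)=(n-2)\int_Mw_N^{2^*}\,dV_g=(n-2)\Vol\bigl(M,v_N^{\frac4{n-2}}\widehat g\bigr).
\]
By \eqref{eq:final-energy} and Proposition~\ref{prop:cube}(b), these volumes tend to $V_\sph$ and are less than $V_\sph$ for large $N$. Omitting finitely many terms of the sequence gives (iii).
\end{proof}

\appendix
\section{Three coefficient computations}\label{sec:coefficients}
We verify the inequality used in Proposition~\ref{prop:negative}. Recall that $a=(n_0+3)/2$ and $b_0=(n_0-6)/2$.

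\begin{lemma}[The three threshold dimensions]\label{lem:three}
One has $\Pi_{b_0}(1)<0$ for each of the following polynomials.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccl}
\toprule
$l_0$&$n_0$&$a$&$b_0$&$f$\\
\midrule
$2$&$52$&$55/2$&$23$&$8S-15$\\
$4$&$30$&$33/2$&$12$&$S^2-6S+8$\\
$6$&$25$&$14$&$19/2$&$S(S-10)^2+10T(4-S)-137$\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

In the last line, $S(S-10)^2$ is twenty times the nonconstant part of the cubic in \cite{BrendleMarques}. The term $10T(4-S)$ is proportional to two of the terms in the order-six polynomial of \cite{GLM}.

\begin{proof}
By \eqref{eq:Pi}, we must show that
\begin{equation}\label{eq:sum}
\frac{\Pi_{b_0}(1)}{\Gamma(b_0)}=\sum_{m=0}^{l_0}\frac{(m+2)q_m}{\omega_m}<0,\qquad\omega_m:=\prod_{i=1}^m(b_0-i).
\end{equation}
By \eqref{eq:moments} and \eqref{eq:bracket},
\begin{multline*}
[S^iT^j,S^{i'}T^{j'}]=(a)_{i+i'}(\tfrac12)_{j+j'}\\
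+ii'(a)_{i+i'-1}(\tfrac12)_{j+j'}+jj'(a)_{i+i'}(\tfrac12)_{j+j'-1}.
\end{multline*}
All decimals below are exact, except those labeled as upper bounds.

\par\smallskip\noindent\textbf{The case $n_0=52$.}
Here $[1,1]=1$, $[1,S]=55/2$ and $[S,S]=3245/4$. Thus $(q_0,q_1,q_2)=(225,-6600,51920)$, and the sum in \eqref{eq:sum} is
\[
450-900+\frac{9440}{21}=-\frac{10}{21}.
\]

\par\smallskip\noindent\textbf{The case $n_0=30$.}
The upper triangle of the matrix of $[\cdot,\cdot]$ on $1,S,S^2$ is
\[
\begin{pmatrix}
1&16.5&288.75\\
&305.25&5919.375\\
&&125534.0625
\end{pmatrix}.
\]
Thus $(q_0,\dots,q_4)=(64,\,-1584,\,15609,\,-71032.5,\,125534.0625)$, and the sum is
\[
128-432+567.6-358.75+95.1015625=-\frac{31}{640}.
\]

\par\smallskip\noindent\textbf{The case $n_0=25$.}
On $1,S,T,S^2,ST,S^3$, the upper triangle is
\[
\begin{pmatrix}
1&14&1/2&210&7&3360\\
&224&7&3780&112&67200\\
&&5/4&105&35/2&1680\\
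&&&70560&1890&1370880\\
&&&&273&33600\\
&&&&&28788480
\end{pmatrix}.
\]
The homogeneous parts of $f$ are $f_0=-137$, $f_1=100S+40T$, $f_2=-20S^2-10ST$ and $f_3=S^3$. Hence
\[
\bigl([f_i,f_j]\bigr)_{i\le j}=
\begin{pmatrix}
18769&-194540&584990&-460320\\
&2298000&-7763000&6787200\\
&&29007300&-27753600\\
&&&28788480
\end{pmatrix}.
\]
Summing the full symmetric matrix along antidiagonals gives the numbers $q_m$.
\begin{center}
\begin{tabular}{crrr}
\toprule
$m$&$q_m$&$\omega_m$&upper bound for $(m+2)q_m/\omega_m$\\
\midrule
$0$&$18769$&$1$&$37538.0$\\
$1$&$-389080$&$8.5$&$-137322.3$\\
$2$&$3467980$&$63.75$&$217598.8$\\
$3$&$-16446640$&$414.375$&$-198451.1$\\
$4$&$42581700$&$2279.0625$&$112103.3$\\
$5$&$-55507200$&$10255.78125$&$-37885.9$\\
$6$&$28788480$&$35895.234375$&$6416.2$\\
\bottomrule
\end{tabular}
\end{center}
The last column adds up to $-3$, which proves \eqref{eq:sum}.
\end{proof}

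\begin{thebibliography}{99}
\bibitem{AmbrosettiMalchiodi} A.~Ambrosetti and A.~Malchiodi, \emph{A multiplicity result for the Yamabe problem on $S^n$}, J. Funct. Anal. \textbf{168} (1999), 529--561.
\bibitem{Aubin} T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. (9) \textbf{55} (1976), 269--296.
\bibitem{BertiMalchiodi} M.~Berti and A.~Malchiodi, \emph{Non-compactness and multiplicity results for the Yamabe problem on $S^n$}, J. Funct. Anal. \textbf{180} (2001), 210--241.
\bibitem{BianchiEgnell} G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.
\bibitem{Brendle} S.~Brendle, \emph{Blow-up phenomena for the Yamabe equation}, J. Amer. Math. Soc. \textbf{21} (2008), 951--979.
\bibitem{BrendleMarques} S.~Brendle and F.~C.~Marques, \emph{Blow-up phenomena for the Yamabe equation II}, J. Differential Geom. \textbf{81} (2009), 225--250.
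\bibitem{Corvino} J.~Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. \textbf{214} (2000), 137--189.
\bibitem{Druet} O.~Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. \textbf{2004}, no.~23, 1143--1191.
\bibitem{GongKimWei} L.~Gong, S.~Kim, and J.~Wei, \emph{Noncompactness for the constant $Q_{2N}$-curvature problem}, preprint (2026), arXiv:2610.07992.
\bibitem{GLM} L.~Gong, Y.Y.~Li, and A.~Matos, \emph{On the sharp vanishing order of the Weyl tensor at a blow-up point for the Yamabe equation in all dimensions}, preprint (2026), arXiv:2611.33646.
\bibitem{Kapouleas} N.~Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. (2) \textbf{131} (1990), 239--330.
\bibitem{KMS} M.~A.~Khuri, F.~C.~Marques, and R.~M.~Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. \textbf{81} (2009), 143--196.
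\bibitem{Kulpa} W.~Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.
\bibitem{LiNguyen} Y.Y.~Li and L.~Nguyen, \emph{Compactness of the solution set of the fully nonlinear Yamabe problem under a non-vanishing Weyl curvature condition in dimensions $n\ge6$}, preprint (2026), arXiv:2612.21209.
\bibitem{LiZhang2} Y.Y.~Li and L.~Zhang, \emph{Compactness of solutions to the Yamabe problem. II}, Calc. Var. Partial Differential Equations \textbf{24} (2005), 185--237.
\bibitem{LiZhang3} Y.Y.~Li and L.~Zhang, \emph{Compactness of solutions to the Yamabe problem. III}, J. Funct. Anal. \textbf{245} (2007), 438--474.
\bibitem{LiZhu} Y.Y.~Li and M.~Zhu, \emph{Yamabe type equations on three-dimensional Riemannian manifolds}, Commun. Contemp. Math. \textbf{1} (1999), 1--50.
\bibitem{MarquesApriori} F.~C.~Marques, \emph{A priori estimates for the Yamabe problem in the non-locally conformally flat case}, J. Differential Geom. \textbf{71} (2005), 315--346.
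\bibitem{MarquesBlowup} F.~C.~Marques, \emph{Blow-up examples for the Yamabe problem}, Calc. Var. Partial Differential Equations \textbf{36} (2009), 377--397.
\bibitem{Miranda} C.~Miranda, \emph{Un'osservazione su un teorema di Brouwer}, Boll. Un. Mat. Ital. (2) \textbf{3} (1940), 5--7.
\bibitem{Rey} O.~Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990), 1--52.
\bibitem{Schafer} U.~Sch\"afer, \emph{A fixed point theorem based on Miranda}, Fixed Point Theory Appl. \textbf{2007}, Article ID 78706, 6~pp.
\bibitem{Schoen} R.~M.~Schoen, \emph{Conformal deformation of a Riemannian metric to constant scalar curvature}, J. Differential Geom. \textbf{20} (1984), 479--495.
\bibitem{SchoenLCF} R.~M.~Schoen, \emph{On the number of constant scalar curvature metrics in a conformal class}, in \emph{Differential Geometry}, Pitman Monogr. Surveys Pure Appl. Math., vol.~52, Longman, 1991, pp.~311--320.
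\bibitem{Trudinger} N.~S.~Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3) \textbf{22} (1968), 265--274.
\bibitem{Yamabe} H.~Yamabe, \emph{On a deformation of Riemannian structures on compact manifolds}, Osaka Math. J. \textbf{12} (1960), 21--37.
\end{thebibliography}
\end{document}
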